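\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\mpc}{MPC}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Segmenting a Search Market:\\An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mek25} characterizes the surplus-maximizing segmentations of a frictional search market. He shows that full separation of sellers is optimal when the reciprocal of a buyer's meeting probability is concave in market tightness, and that a single quality cutoff is optimal when it is convex. This paper gives a short, self-contained proof of the entire result. The general characterization comes from comparing the demand for buyers with their supply. The cutoff result comes from an upper bound on surplus, and the segmentation that attains the bound necessarily leaves its low submarket without buyers. No duality theory is needed, and the cutoff is obtained by maximizing an explicit function of one variable.
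\end{abstract}

\section{Introduction}\label{sec:intro}

A platform that knows the quality of its sellers can publish a detailed score, award a single badge, or say nothing. Finer information steers buyers toward better sellers, but it also makes them crowd around those sellers. How much should the platform reveal if its goal is total surplus?

\citet[Proposition 5]{mek25} answers this question for a market in which buyers keep a fixed share of the gains from trade. His result has three parts. First, a segmentation is optimal exactly when it solves a linear problem whose objective is its own equilibrium tightness function. Second, if $t/m(t)$ is concave, where $m$ is the meeting function and $t$ is the ratio of buyers to sellers, then it is optimal to reveal quality fully. Third, if $t/m(t)$ is convex, then it is optimal to split sellers at a cutoff, and no buyer visits the sellers below it.

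This paper proves all three parts, under the original assumptions, by elementary means. For the first part, fix the payoff that buyers earn under one segmentation. A rival segmentation is better precisely when it could offer that payoff to more buyers than the market contains. This observation is already the required linear condition, and the second part follows from it at once.

The main simplification concerns the third part. Suppose that buyers visit submarkets containing a fraction $q$ of all sellers. Averaging their indifference condition shows that surplus is at most what it would be if all buyers were forced to search at random among the best fraction $q$ of sellers. Now choose the $q$ that makes this bound largest, announce which sellers are in the top group, and let buyers go where they like. Any buyer who leaves the top group relieves congestion there, which would lift the common payoff above the bound. Hence no buyer leaves, and the bound is attained. One chain of inequalities thus delivers both the optimality of the cutoff and the inactivity of the low submarket.

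\subsection{Related Literature}

The model and the theorem are due to \citet{mek25}, whose proof is the only earlier one I know. That proof introduces a linear persuasion problem for every candidate reservation value, establishes continuity of the value function, and finds the point at which this function equals one. In the convex case it then constructs, for every reservation value, a cutoff from a tangency condition, proves a lemma locating the two posterior means, and builds a price function to which the verification theorem of \citet{dm19} applies. None of these steps is used here. I do retain Mekonnen's formula for equilibrium tightness, his observation that surplus is proportional to the reservation value, and his convexity argument for full revelation. All three are proved again below.

The remaining ingredients are standard. Testing optimality by the sign of an auxiliary linear objective is familiar from fractional programming \citep{din67}. The fact that no group of a given size has a higher mean than the top quantile of that size is classical. It underlies threshold signals in persuasion \citep{gk16}, and the one-line derivation I use is the one associated with conditional value-at-risk \citep{ru00}. The benefit of pooling where payoffs are concave is the force behind upper censorship in \citet{kmz22}. What this paper adds is the direct bound on equilibrium surplus and the argument that attains it.

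Section~\ref{sec:model} sets out the model, Section~\ref{sec:equilibrium} solves for equilibrium, and Section~\ref{sec:efficient} states the main result. The proofs are collected in the Appendix.

\section{Model}\label{sec:model}

There is a mass one of identical buyers and a mass $k>0$ of sellers. Each buyer wants one unit and each seller has one. Seller quality $\theta\in\Theta\coloneqq[0,1]$ has an absolutely continuous distribution function $F$, which need not have full support. A planner sorts sellers into submarkets, and each buyer then chooses a submarket in which to search.

\subsection{Market segmentation}

Payoffs will depend on a submarket only through the mean quality $x$ of its sellers. As in the statement of Mekonnen's result, a \emph{segmentation} is therefore identified with the distribution $H$ of these means, weighted by the mass of sellers. The available segmentations are the mean-preserving contractions of $F$ \citep{bla53}. That is, $H\in\mpc(F)$ if $H$ is a distribution on $\Theta$ and
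\begin{equation}\label{eq:mpc}
\int_\Theta\varphi\,dH\le\int_\Theta\varphi\,dF
\quad\text{for every continuous convex }\varphi:\Theta\to\mathbb{R}.
\end{equation}
Every such $H$ has the same positive mean as $F$. The \emph{perfect segmentation} is $H=F$.

\subsection{Meeting functions}

In a submarket with $t$ buyers per seller, a seller finds a partner with probability $m(t)$ and a buyer with probability $m(t)/t$. The ratio $t$ is the submarket's \emph{tightness}.

\begin{assumption}\label{ass:m}
The function $m:\mathbb{R}_+\to\mathbb{R}_+$ is twice differentiable, strictly increasing and strictly concave, with $m(t)\le\min\{1,t\}$.
\end{assumption}

Since $m(0)=0$, strict concavity makes $m(t)/t$ strictly decreasing, with a limit $\beta\in(0,1]$ as $t\downarrow0$. Define the buyers' \emph{odds} by
\[
w(t)\coloneqq\frac{t}{m(t)}\quad\text{for }t>0,\qquad w(0)\coloneqq\frac1\beta.
\]
Because $w(t)\ge t$, the function $w$ is a continuous increasing bijection from $[0,\infty)$ onto $[1/\beta,\infty)$. Extend its inverse by zero:
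\[
g(y)\coloneqq w^{-1}\big(\max\{y,1/\beta\}\big).
\]

\subsection{Trade decisions}

Every meeting with a seller of quality $\theta$ ends in trade and creates surplus $\theta$. Unmatched agents receive zero.

\begin{assumption}\label{ass:share}
The buyer receives a constant share $\ell\in(0,1]$ of the surplus from a meeting.
\end{assumption}

A buyer in a submarket with mean quality $x$ and tightness $t$ thus expects $\ell x/w(t)$.

\section{Search Equilibrium}\label{sec:equilibrium}

\begin{definition}\label{def:eq}
A search equilibrium of $H\in\mpc(F)$ consists of a measurable tightness function $\tau:\Theta\to\mathbb{R}_+$ and a reservation value $u\in\mathbb{R}$ such that
\begin{enumerate}[$(a)$]
\item $k\int_\Theta\tau\,dH=1$, and
\item for $H$-almost all $x$, $\ell x/w(\tau(x))\le u$, with equality if $\tau(x)>0$.
\end{enumerate}
Its total surplus is $k\int_\Theta x\,m(\tau(x))\,dH(x)$.
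\end{definition}

Condition $(a)$ says that all buyers are allocated, and $(b)$ says that each chooses optimally.\footnote{Nothing changes if tightness may depend on a submarket's whole distribution of types. Equation \eqref{eq:pointwise} in the Appendix applies to each submarket separately and shows that only the mean matters.} A submarket is \emph{active} if its tightness is positive. For $s>0$, let
\[
D_H(s)\coloneqq k\int_\Theta g(x/s)\,dH(x).
\]
This is the segmentation's demand for buyers: the mass it absorbs when buyers enter every submarket until the payoff there is no more than $\ell s$.

\begin{proposition}\label{prop:eq}
For each $H\in\mpc(F)$ there is a unique $S(H)>0$ with $D_H(S(H))=1$, and
\begin{equation}\label{eq:sign}
D_H(s)-1\ \text{ has the same sign as }\ S(H)-s\qquad\text{for all }s>0.
\end{equation}
A pair $(\tau,u)$ is a search equilibrium of $H$ if and only if $u=\ell S(H)$ and $\tau$ agrees $H$-almost everywhere with
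\[
\tau_H^*(x)\coloneqq g\big(x/S(H)\big).
\]
Total surplus in equilibrium equals $S(H)$.
\end{proposition}

As in \citet{mek25}, this formula defines $\tau_H^*$ on all of $\Theta$, including at means that do not occur under $H$.

\section{Constrained-efficient market segmentation}\label{sec:efficient}

A segmentation is \emph{constrained-efficient} if it maximizes equilibrium surplus $S$ over $\mpc(F)$. The following is the main result.

\begin{proposition}[{\citealp[Proposition 5]{mek25}}]\label{prop:main}
A segmentation $H\in\mpc(F)$ is constrained-efficient if and only if
\begin{equation}\label{eq:linear}
H\in\argmax_{\widehat H\in\mpc(F)}\ k\int_\Theta\tau_H^*(x)\,d\widehat H(x).
\end{equation}
Moreover:
\begin{enumerate}[$(i)$]
\item If $t/m(t)$ is concave, the perfect segmentation $F$ is constrained-efficient.
\item If $t/m(t)$ is convex, there is a cutoff $\theta^c\in\Theta$ such that the segmentation $H$ with mass $F(\theta^c)$ at $\underline x\coloneqq\E_F[\theta\mid\theta\le\theta^c]$ and mass $1-F(\theta^c)$ at $\bar x\coloneqq\E_F[\theta\mid\theta\ge\theta^c]$ is constrained-efficient, and $\tau_H^*(\underline x)=0<\tau_H^*(\bar x)$.
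\end{enumerate}
\end{proposition}

If $F(\theta^c)=0$, the low submarket contains no sellers and $\underline x$ is read as $0$. Proposition~\ref{prop:cutoff} below shows that this case does not arise when $F$ has full support.

To see where the cutoff comes from, imagine confining all buyers to a single pool made up of the sellers above some $z$ with $F(z)<1$. The tightness and mean quality of this pool are
\[
T(z)\coloneqq\frac{1}{k(1-F(z))}\qquad\text{and}\qquad X(z)\coloneqq\E_F[\theta\mid\theta\ge z],
\]
and it generates surplus
\begin{equation}\label{eq:W}
W(z)\coloneqq\frac{X(z)}{w(T(z))}=k\,m(T(z))\int_z^1\theta\,dF(\theta).
\end{equation}
Set $W(z)\coloneqq0$ when $F(z)=1$. With convex odds, no segmentation generates more than $\max W$. On the other hand, splitting sellers at $z$ generates at least $W(z)$, since the high submarket can hold no more than all of the buyers. The two bounds meet at any maximizer of $W$.

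The argument also describes the solution in terms of primitives. Let $\varepsilon(t)\coloneqq t\,m'(t)/m(t)$.

\begin{proposition}\label{prop:cutoff}
Suppose $t/m(t)$ is convex. The largest equilibrium surplus is $\max_{z\in\Theta}W(z)$, and any maximizer of $W$ can serve as $\theta^c$ in Proposition~\ref{prop:main}. If $F$ has full support, every maximizer lies in $(0,1)$ and satisfies
\[
\theta^c=\varepsilon\big(T(\theta^c)\big)\,X(\theta^c).
\]
\end{proposition}

Admitting a marginal seller to the high submarket adds trades of quality $\theta^c$. A fraction $\varepsilon$ of them merely displace trades of average quality, and the optimal cutoff balances these two effects. The equation is the tangency condition of \citet{mek25} with the reservation value eliminated. Proposition~\ref{prop:cutoff} is not used in proving Proposition~\ref{prop:main}.

\appendix
\section{Appendix}
\subsection{Proofs}

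\begin{proof}[Proof of Proposition~\ref{prop:eq}]
The function $g$ is continuous, vanishes on $[0,1/\beta]$, and increases strictly to infinity thereafter. Hence $D_H$ is continuous, nonincreasing, strictly decreasing wherever it is positive, and zero for $s\ge\beta$. Since $H$ puts positive mass on $(0,1]$, monotone convergence gives $D_H(s)\to\infty$ as $s\downarrow0$. So $D_H(s)=1$ has a unique solution $S(H)$, and \eqref{eq:sign} holds.

Because $H$ puts positive mass on $(0,1]$, condition $(b)$ of Definition~\ref{def:eq} forces $u>0$. Write $u=\ell s$. As $w$ increases strictly from $w(0)=1/\beta$, for every $t\ge0$ we have
\begin{equation}\label{eq:pointwise}
\big[\,x\le s\,w(t),\text{ with equality if }t>0\,\big]\iff t=g(x/s).
\end{equation}
Thus $(b)$ says that $\tau(x)=g(x/s)$ almost everywhere, and $(a)$ then says that $s=S(H)$. Finally, \eqref{eq:pointwise} gives $x\,m(\tau_H^*(x))=S(H)\,\tau_H^*(x)$, both sides being zero in inactive submarkets. Integrating against $k\,dH$ and using $(a)$ shows that total surplus is $S(H)$.
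\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]\

\noindent\textbf{General case.} Apply \eqref{eq:sign} to $\widehat H\in\mpc(F)$ at $s=S(H)$:
\[
S(\widehat H)\le S(H)\iff k\int_\Theta\tau_H^*\,d\widehat H\le1=k\int_\Theta\tau_H^*\,dH.
\]
The left side holds for every $\widehat H$ exactly when $H$ is constrained-efficient. The right side holds for every $\widehat H$ exactly when \eqref{eq:linear} does.

\medskip
\noindent\textbf{Concave case.} If $w$ is concave, then $w^{-1}$ is increasing and convex. Hence $g$ is convex, and so is $\tau_F^*$. By \eqref{eq:mpc}, $F$ satisfies \eqref{eq:linear}.

\medskip
\noindent\textbf{Convex case.} The function $W$ in \eqref{eq:W} is continuous on $\Theta$, because $F$ is continuous and $0\le W\le k(1-F)$. Let $\theta^c$ be any maximizer. Since $W(0)>0$, we have $F(\theta^c)<1$.

(\emph{Upper bound}): Take any $\widehat H\in\mpc(F)$. Let $A\coloneqq\{x:\tau^*_{\widehat H}(x)>0\}$ and let $q>0$ be its probability under $\widehat H$. By continuity of $F$, choose $z$ with $1-F(z)=q$. All buyers search in $A$, so the average of $\tau^*_{\widehat H}$ over $A$ is $1/(kq)=T(z)$. By \eqref{eq:pointwise}, $x=S(\widehat H)\,w(\tau^*_{\widehat H}(x))$ on $A$. Therefore
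\begin{align*}
S(\widehat H)\,w(T(z))\le\E_{\widehat H}[x\mid A]
&\le z+\frac1q\int_\Theta(x-z)^+\,d\widehat H(x)\\
&\le z+\frac1q\int_\Theta(\theta-z)^+\,dF(\theta)=X(z),
\end{align*}
where the first inequality is Jensen's inequality for $w$, the second uses $x\le z+(x-z)^+$, and the third is \eqref{eq:mpc}. Thus $S(\widehat H)\le W(z)\le W(\theta^c)$.

(\emph{Attainment}): Let $H$ be the segmentation in $(ii)$ with cutoff $\theta^c$. It belongs to $\mpc(F)$ by Jensen's inequality on each side of the cutoff. Condition $(a)$ reads
\begin{equation}\label{eq:two}
kF(\theta^c)\,\tau_H^*(\underline x)+\frac{\tau_H^*(\bar x)}{T(\theta^c)}=1,
\end{equation}
so $\tau_H^*(\bar x)\le T(\theta^c)$. Using \eqref{eq:pointwise}, then the monotonicity of $w$, and then the upper bound,
\[
S(H)\ \ge\ \frac{\bar x}{w(\tau_H^*(\bar x))}\ \ge\ \frac{\bar x}{w(T(\theta^c))}\ =\ W(\theta^c)\ \ge\ S(H).
\]
Equality holds throughout. In particular $S(H)=W(\theta^c)$, so $H$ is constrained-efficient by the upper bound. Since $\bar x>0$ and $w$ is strictly increasing, also $\tau_H^*(\bar x)=T(\theta^c)>0$. If $F(\theta^c)>0$, then \eqref{eq:two} gives $\tau_H^*(\underline x)=0$. Otherwise $\underline x=0$, and $\tau_H^*(\underline x)=g(0)=0$.
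\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cutoff}]
The first claim was established in the convex case above. If $F$ has full support, then $z(q)\coloneqq F^{-1}(1-q)$ is continuous on $[0,1]$, and for $q\in(0,1]$,
\[
W(z(q))=k\,m\Big(\frac1{kq}\Big)\int_0^q z(r)\,dr.
\]
The derivative in $q$ is $k\,m(T(z))\big[z-\varepsilon(T(z))X(z)\big]$, evaluated at $z=z(q)$. It is negative at $q=1$, where $z=0$, so $z=0$ does not maximize $W$. Neither does $z=1$, where $W=0$. Every maximizer is therefore interior, and the derivative vanishes there.
\end{proof}

\end{document}
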